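\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\enc}{enc}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Divisor varieties of symmetric products via linear series}
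\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Brill--Noether theory tells us how divisors move on a general curve. By
theorems of Kempf, Kleiman--Laksov, Griffiths--Harris, Gieseker and
Fulton--Lazarsfeld (see \cite[Ch.~V]{acgh}), the variety $G^r_d$ of linear
series is smooth of the expected dimension, and is irreducible when that
dimension is positive.

On a variety of higher dimension, even the divisors algebraically equivalent
to a canonical one can form a reducible family. This was studied by Beauville
\cite{be}, Mendes Lopes--Pardini--Pirola \cite{mpp} and Castorena--Pirola
\cite{cp}. For two natural kinds of divisor class on a symmetric product of a
curve, Sheridan \cite{sh} (see also \cite{thesis}) described the components
and their intersections. This note gives a short proof of his description.

Let $C$ be a smooth complex projective curve of genus $g$, fix $k\geq 2$ and
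$d\geq 1$, and let $C_k$ be the $k$-th symmetric product. A line bundle $L$ of
degree $d$ on $C$ gives two line bundles on $C_k$: the symmetrization $T_L$ of
$L^{\boxtimes k}$, and the determinant $N_L$ of the tautological bundle
$L^{[k]}$. Their N\'eron--Severi classes are written $t(d)$ and $n(d)$. To
treat both at once, we let
\[
(M_L,\ \Phi,\ \lambda)\quad\text{stand for}\quad (T_L,\ S^k,\ t(d))
\quad\text{or}\quad (N_L,\ \wedge^k,\ n(d)).
\]
Let $\Div^\lambda(C_k)$ be the variety of effective divisors of class
$\lambda$. Each such divisor $D$ is cut out by a tensor
$\eta\in H^0(M_L)=\Phi H^0(L)$ for a unique $L$, and $u(D)=L$ is the
Abel--Jacobi map. So $D$ carries two integers: $h(D):=h^0(L)$, and the least
dimension $\enc(D)$ of a subspace $V\subset H^0(L)$ with $\eta\in\Phi V$. Put
\begin{equation}\label{Ze}
Z_e:=\{D\in\Div^\lambda(C_k):\ \enc(D)\leq e\leq h(D)\}.
\end{equation}
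Write $\rho(g,r,d)=g-(r+1)(g-d+r)$, let $R_d$ be the largest integer $r$ with
$\rho(g,r,d)\geq 0$, and let $r_d=\max\{0,d-g\}$.

\begin{theorem}\label{A}
Let $C$ be a Petri curve and suppose $\rho(g,R_d,d)\neq 0$. Every irreducible
component of $\Div^\lambda(C_k)$ is one of the sets $Z_e$. The variety
$\Div^{n(d)}(C_k)$ is empty if $R_d<k-1$. In all other cases the number of
components is
\[
\begin{cases}
R_d-r_d+1 & \text{if }\lambda=t(d),\\[2pt]
\lfloor (R_d+1)/2\rfloor-\max\{1,\lfloor (r_d+1)/2\rfloor\}+1
  & \text{if }\lambda=n(d),\ k=2,\\[2pt]
\max\{1,\ R_d+1-\max(k,r_d)\} & \text{if }\lambda=n(d),\ k\geq 3.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{B}
Let $C$ be a Petri curve. Two components $Z_e$ and $Z_f$ with $e<f$ meet in a
set which $u$ maps onto the Brill--Noether locus $W^{f-1}_d$. Its fiber over
$L$ is the subspace variety
\[
\Sub_e(\Phi H^0(L)):=\{[\eta]:\ \eta\in\Phi V\text{ for some }
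V\subset H^0(L)\text{ with }\dim V\leq e\}.
\]
\end{theorem}

Theorems \ref{irreds} and \ref{inters} and Corollary \ref{count} are the
precise forms. They also give the dimensions and cover the case
$\rho(g,R_d,d)=0$. The counts above differ from those printed in \cite{sh},
which need correcting; see Remark \ref{corrections}. All our comparisons are
with the June 2019 arXiv version of that paper.

The proof rests on one observation. The inequalities in \eqref{Ze} say exactly
that $\eta\in\Phi V$ for some linear series $(L,V)\in G^{e-1}_d$. Hence $Z_e$
is the image of a projective bundle over $G^{e-1}_d$, so it is closed, and it
is irreducible whenever $G^{e-1}_d$ is. The way the $Z_e$ cover
$\Div^\lambda(C_k)$ and meet one another is then read off from the
inequalities.

The projective bundle is due to Sheridan. It appears at the end of
\cite[\S3.5]{sh} as a relative form of Kempf's collapsing \cite{kempf}, and its
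image is found there from the structure theorems. Those theorems are in turn
derived from an identification of Picard sheaves, which uses relative duality
and an equivariant K\"unneth spectral sequence, and from a theorem on
one-parameter deformations. Our contribution is to find the image directly and
to start from it, after which neither of these two results is needed. We use
no result of \cite{sh}. The one deep input is the classical Theorem \ref{bn}
about the curve, on which \cite{sh} also relies.

\begin{example}[Paracanonical divisors, after \cite{be,sh}]
Take $g\geq 3$, $k=2$ and $\lambda=n(2g-2)$, the canonical class of $C_2$. Here
$h(D)$ is $g-1$ or $g$, and $\enc(D)$ is the rank of a skew matrix, so it is
even. For $g$ odd, every divisor therefore lies in $Z_{g-1}$. For $g$ even
there are two components, $Z_{g-2}$ and $Z_g=|K_{C_2}|$. They meet along the
Pfaffian hypersurface in $|K_{C_2}|$.
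\end{example}

\noindent\textbf{Organization of the paper}: Section \ref{prelims} collects the
facts we need about linear series and tensors. The main theorems are proved in
\S\S\ref{bundles}--\ref{main}. For completeness, \S\ref{extra} then gives
short proofs of the two results that we bypass. Section \ref{examples} contains
examples and the comparison with \cite{sh}.

\section{Preliminaries}\label{prelims}

We work over $\CC$. As in \cite{sh}, the results concern varieties, so loci,
fibers and intersections carry their reduced structure. The symbol $\PP$
denotes the space of lines in a vector space or bundle.

\subsection{Brill--Noether loci and Petri curves}
The curve $C$ is a \emph{Petri curve} if the multiplication map
$H^0(L)\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C)$ is injective for every $L$.
A general curve has this property \cite{gieseker}.

Let $W^r_d\subset\Pic^d(C)$ be the locus where $h^0\geq r+1$. Let $G^r_d$ be
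the projective scheme of pairs $(L,V)$ with $L\in\Pic^d(C)$ and
$V\subset H^0(L)$ of dimension $r+1$. It carries a universal family
\cite[Ch.~IV, \S3]{acgh}. This consists of a line bundle $\sL$ on
$C\times G^r_d$, a vector bundle $\cS$ on $G^r_d$, and a map from the pullback
of $\cS$ to $\sL$, which over $(L,V)$ is the evaluation map
$V\otimes\sO_C\to L$.

\begin{theorem}[{\cite[Ch.~IV, \S4 and Ch.~V, \S1]{acgh}, \cite{fl}}]\label{bn}
Let $C$ be a Petri curve, $r\geq 0$ and $\rho=\rho(g,r,d)$. Then $G^r_d$ is
empty if $\rho<0$, and is smooth and irreducible of dimension $\rho$ if
$\rho>0$. If $\rho=0$, it consists of
\[
c(g,r,d)=g!\prod_{i=0}^r\frac{i!}{(g-d+r+i)!}
\]
reduced points.
\end{theorem}

Since $\rho$ is concave in $r$ and $\rho(g,0,d)=d>0$, we have $\rho>0$ for
$0\leq r<R_d$. On a Petri curve,
\begin{equation}\label{values}
\text{the positive values of $h^0$ on $\Pic^d(C)$ are }\ r_d+1,\dots,R_d+1.
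\end{equation}
Indeed, the minimum of $h^0$ is $\max\{0,d-g+1\}$ and the maximum is $R_d+1$.
No value is skipped, because any two bundles of degree $d$ are joined by a
chain of moves $L\mapsto L(p-q)$, and such a move changes $h^0$ by at most one.

\subsection{Enclosing spaces}
Regard $\Phi V$ as the space of symmetric or skew tensors in $V^{\otimes k}$.
The \emph{enclosing space} $\Enc(\eta)$ of $\eta\in\Phi V$ is the image of the
contraction $(V^*)^{\otimes(k-1)}\to V$ with $\eta$. For a subspace
$W\subset V$,
\begin{equation}\label{enc}
\eta\in\Phi W\iff\Enc(\eta)\subset W.
\end{equation}
Indeed, the right side says that $\eta\in W\otimes V^{\otimes(k-1)}$. By
symmetry the same then holds in every slot, so $\eta\in W^{\otimes k}$. Thus
$\enc(\eta):=\dim\Enc(\eta)$ is the integer defined in the introduction.

Call $e$ \emph{admissible} if $e=\enc(\eta)$ for some nonzero $\eta$ in some
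$\Phi V$. By \eqref{enc}, the values of $\enc$ on $\Phi\CC^n\setminus\{0\}$ are
exactly the admissible integers $\leq n$. Let $m(n)$ be the largest of them,
with $m(n)=0$ if there are none. The following classical list is needed only to
make the count explicit.

\begin{lemma}\label{adm}
The admissible integers are: all $e\geq 1$ for $S^k$; the even $e\geq 2$ for
$\wedge^2$; and $e=k$ together with all $e\geq k+2$ for $\wedge^k$ with
$k\geq 3$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_e$ be a basis of $\CC^e$. For $S^k$, take
$x_1^k+\dots+x_e^k$. In the skew case no unlisted value occurs: a nonzero
$k$-vector has $\enc\geq k$, every $k$-vector in $\CC^{k+1}$ is decomposable,
and skew matrices have even rank. For a listed $e$, choose
$0=i_0<\dots<i_s=e-k$ with steps equal to $2$, apart from one step of $3$ if
$e-k$ is odd (in which case $k\geq 3$). Put
$\eta=\sum_j x_{i_j+1}\wedge\dots\wedge x_{i_j+k}$. Two terms share at most
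$k-2$ factors. So contracting $\eta$ with the duals of $k-1$ factors of one
term gives a nonzero multiple of the remaining factor. Every $x_i$ occurs in
some term, so $\enc(\eta)=e$.
\end{proof}

\section{Symmetric Products}

\subsection{Line bundles on $C_k$}\label{bundles}
This subsection and the next review standard material. Let $\sL$ be a line
bundle on $C\times S$, and let $\pi:C^k\times S\to C_k\times S$ be the quotient
by $\mathfrak S_k$. Define
\[
M_{\sL}:=(\pi_*\sL^{\boxtimes k})^{\pm},
\]
the invariant part ($+$) if $\Phi=S^k$ and the alternating part ($-$) if
$\Phi=\wedge^k$. As $\pi$ is finite and flat, $\pi_*\sL^{\boxtimes k}$ is
locally free and commutes with base change in $S$. The same holds for its
direct summand $M_\sL$, which has rank one, as one sees off the diagonals. When
$S$ is a point,
\[
H^0(M_L)=(H^0(L)^{\otimes k})^\pm=\Phi H^0(L).
\]

This agrees with the notation of the introduction. For the sign $+$ it is the
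definition of $T_L$. For the sign $-$, the determinant of the evaluation map
$\pi^*L^{[k]}\to\bigoplus p_i^*L$ gives a map
$N_L\to(\pi_*L^{\boxtimes k})^-$. In analytic coordinates near
$\sum n_jq_j\in C_k$, it sends a generator to the product of the Vandermonde
determinants of the clusters of $n_j$ variables. This product generates the
functions alternating in each cluster over those symmetric in each cluster, so
the map is an isomorphism.

\subsection{Picard components}\label{pic}
A line bundle $A$ on $C$ has a generator $s$ near any finite set of points, and
$s^{\boxtimes k}$ is an invariant local generator of $A^{\boxtimes k}$. Hence
$\pi^*T_A=A^{\boxtimes k}$ and $M_{L\otimes A}=M_L\otimes T_A$. The
homomorphism $\Pic^0(C)\to\Pic^0(C_k)$, $A\mapsto T_A$, is injective, since
$A^{\boxtimes k}$ restricts to $A$ on a slice $C\times\{\mathrm{pt}\}$. It is
then an isomorphism, since
$h^1(\sO_{C_k})=\dim H^1(\sO_{C^k})^{\mathfrak S_k}=g$. So $L\mapsto M_L$
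identifies $\Pic^d(C)$ with $\Pic^\lambda(C_k)$, and the points of
$\Div^\lambda(C_k)$ are the pairs $(L,[\eta])$ with $L\in\Pic^d(C)$ and
$[\eta]\in\PP(\Phi H^0(L))=|M_L|$.

\subsection{Divisors coming from a linear series}
For $e\geq 1$, let $Y_e:=\PP(\Phi\cS)$, a projective bundle over $G^{e-1}_d$
(empty if $\Phi\CC^e=0$). Its points are the triples $(L,V,[\eta])$ with
$0\neq\eta\in\Phi V$.

\begin{proposition}\label{key}
The rule $(L,V,[\eta])\mapsto(L,[\eta])$ is a morphism
$\phi_e:Y_e\to\Div^\lambda(C_k)$ with image $Z_e$. In particular $Z_e$ is
closed, and if nonempty it is irreducible whenever $G^{e-1}_d$ is.
\end{proposition}

\begin{proof}
We suppress pullbacks. The universal map $\cS\to\sL$ gives an equivariant map
$\cS^{\otimes k}\to\sL^{\boxtimes k}$ on $C^k\times Y_e$, hence a map
$\Phi\cS\to M_\sL$ on $C_k\times Y_e$. Restrict it to the tautological line
$\sO(-1)\subset\Phi\cS$. We get a section of $M_\sL\otimes\sO(1)$ whose
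restriction to the copy of $C_k$ over $(L,V,[\eta])$ is $\eta\neq 0$, up to a
scalar. Its zero scheme is therefore a flat family of effective divisors, and
$\phi_e$ is the classifying morphism of this family \cite[\S9.3]{kleiman}.

By \eqref{enc}, the fiber of $\phi_e$ over $(L,[\eta])$ is
\begin{equation}\label{fiber}
\{V:\ \Enc(\eta)\subset V\subset H^0(L),\ \dim V=e\}.
\end{equation}
This is nonempty exactly when $\enc(\eta)\leq e\leq h^0(L)$. So the image is
$Z_e$, and it is closed because $Y_e$ is projective.
\end{proof}

\subsection{Divisor varieties on $C_k$}\label{main}
Let $C$ be a Petri curve. By \eqref{values}, the nonzero values of $m(h^0(L))$
on $\Pic^d(C)$ form the set
\[
\cE:=\{m(n):\ r_d+1\leq n\leq R_d+1\}\setminus\{0\}.
\]

\begin{theorem}[Irreducible components]\label{irreds}
We have $\Div^\lambda(C_k)=\bigcup_{e\in\cE}Z_e$. Let $e\in\cE$.
\begin{enumerate}
\item If $\rho(g,e-1,d)>0$, then $Z_e$ is an irreducible component.
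\item Otherwise $e=R_d+1$ and $\rho(g,R_d,d)=0$. Then $Z_e$ is the disjoint
union of the $c(g,R_d,d)$ linear systems $|M_L|$ with $L\in W^{R_d}_d$, and
each of these is an irreducible component.
\end{enumerate}
These components are all distinct. In both cases $\phi_e:Y_e\to Z_e$ is a
resolution of singularities, and
\[
\dim Z_e=\rho(g,e-1,d)+\dim\Phi\CC^e-1.
\]
\end{theorem}

\begin{proof}
Every divisor satisfies $1\leq\enc(D)\leq m(h(D))\leq h(D)$, so it lies in
$Z_e$ for $e=m(h(D))\in\cE$. In case (1), $Z_e$ is closed and irreducible by
Proposition \ref{key} and Theorem \ref{bn}. In case (2), $W^{R_d}_d$ consists
of $c(g,R_d,d)$ bundles, each with $h^0=e$, so $Z_e$ is the stated disjoint
union. We have thus covered $\Div^\lambda(C_k)$ by finitely many irreducible
closed sets. It remains to find on each a point lying on none of the others.

Given $e\in\cE$, take any $L$ with $m(h^0(L))=e$. In case (2), every
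$L\in W^{R_d}_d$ qualifies. Choose $D\in|M_L|$ with $\enc(D)=e$, so that
$D\in Z_e$. If also $D\in Z_f$ with $f\in\cE$, then $e\leq f\leq h^0(L)$. Since
$f$ is admissible, $f\leq m(h^0(L))=e$. Hence $f=e$, as required.

Finally, $Y_e$ is smooth of the stated dimension. The locus in $Y_e$ where
$\enc(\eta)=e$ is open, being given by a rank condition. It meets every fiber
of $Y_e\to G^{e-1}_d$ because $e$ is admissible. By \eqref{fiber}, $\phi_e$ is
injective on it, so $\phi_e$ is birational onto $Z_e$.
\end{proof}

\begin{theorem}[Component intersections]\label{inters}
Let $e<f$ be in $\cE$. Then $u(Z_e\cap Z_f)=W^{f-1}_d$, and for every
$L\in W^{f-1}_d$,
\[
u^{-1}(L)\cap Z_e\cap Z_f=\Sub_e(\Phi H^0(L))\subset|M_L|.
\]
\end{theorem}

\begin{proof}
By \eqref{Ze}, $Z_e\cap Z_f=\{D:\ \enc(D)\leq e,\ h(D)\geq f\}$. This has no
points over $L\notin W^{f-1}_d$. Over $L\in W^{f-1}_d$ it is
$\Sub_e(\Phi H^0(L))$, which is nonempty since $e$ is admissible and
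$e<h^0(L)$.
\end{proof}

\begin{corollary}[Component count]\label{count}
The number $|\cE|$ is given by the formulas of Theorem \ref{A}. The variety
$\Div^\lambda(C_k)$ has $|\cE|$ components, unless $\rho(g,R_d,d)=0$ and
$R_d+1$ is admissible. In that case it has $|\cE|+c(g,R_d,d)-1$.
\end{corollary}

\begin{proof}
The statements about components follow from Theorem \ref{irreds}, and we
compute $|\cE|$ from Lemma \ref{adm}. For $S^k$ we have $m(n)=n$, and for
$\wedge^2$ we have $m(n)=2\lfloor n/2\rfloor$. This gives the first two
formulas. For $\wedge^k$ with $k\geq 3$, we have $m(n)=0$ for $n<k$,
$m(k+1)=k$, and $m(n)=n$ otherwise. So $|\cE|=R_d+1-r_d$ if $r_d\geq k$, while
$\cE=\{k\}\cup\{k+2,\dots,R_d+1\}$ if $r_d<k\leq R_d+1$. In the skew case,
$\cE$ is empty exactly when $R_d+1<k$.
\end{proof}

This completes the proof of Theorems \ref{A} and \ref{B}.

\begin{remark}\label{closure}
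In \cite{sh} the component $(C_k)^e_\lambda$ is defined as the closure of
$\{D:\ \enc(D)\leq e=h(D)\}$. For $e\in\cE$ with $e>r_d$, this set is open in
$Z_e$ by semicontinuity and nonempty by \eqref{values}. In case (2) it is all
of $Z_e$. Hence $(C_k)^e_\lambda=Z_e$ for these $e$.
\end{remark}

\subsection{Picard sheaves and deformations}\label{extra}
Nothing above depends on this subsection. Let $P=\Pic^d(C)$, let $\sL$ be a
Poincar\'e bundle on $C\times P$, and let $\nu:C\times P\to P$ be the
projection. A \emph{Picard sheaf} for $\sL$ is a coherent sheaf $\cF$ with
isomorphisms $\sHom(\cF,\cN)\cong\nu_*(\sL\otimes\nu^*\cN)$, natural in the
quasi-coherent sheaf $\cN$ on $P$ \cite[9.3.10]{kleiman}. The same definition
applies to $M_\sL$, which by \S\ref{pic} is a Poincar\'e bundle on
$C_k\times P$.

\begin{theorem}[cf.\ {\cite[\S3.3]{sh}}]
For any smooth projective curve $C$ and any degree $d$, the sheaf $\Phi\cF$ is
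a Picard sheaf for $M_\sL$.
\end{theorem}

\begin{proof}
By naturality, the given isomorphism is $\varphi\mapsto(1\otimes\varphi)(s)$,
where $s\in H^0(\sL\otimes\nu^*\cF)$ corresponds to the identity of $\cF$. Let
$\tau_j:C^j\times P\to P$ be the projection. We claim that
\[
\alpha_j:\sHom(\cF^{\otimes j},\cN)\to
\tau_{j*}(\sL^{\boxtimes j}\otimes\tau_j^*\cN),\qquad
\varphi\mapsto(1\otimes\varphi)(s^{\boxtimes j}),
\]
is an isomorphism. This holds for $j=1$. For $j>1$, put
$\mathcal H=\sHom(\cF^{\otimes(j-1)},\cN)$, and push
$\sL^{\boxtimes j}\otimes\tau_j^*\cN$ forward to the first factor $C\times P$.
By flat base change, the projection formula and $\alpha_{j-1}$, the result is
$\sL\otimes\nu^*\mathcal H$. Its direct image on $P$ is
$\sHom(\cF,\mathcal H)=\sHom(\cF^{\otimes j},\cN)$. The composite
identification is $\alpha_j$, which proves the claim.

The section $s^{\boxtimes k}$ is fixed when the factors of $C^k$ and of
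$\cF^{\otimes k}$ are permuted simultaneously, so $\alpha_k$ is
$\mathfrak S_k$-equivariant. The $\pm$ part of its source is
$\sHom(\Phi\cF,\cN)$. By the projection formula for the finite map $\pi$, the
$\pm$ part of its target is $\bar\tau_*(M_\sL\otimes\bar\tau^*\cN)$, where
$\bar\tau:C_k\times P\to P$ is the projection.
\end{proof}

\begin{theorem}[cf.\ {\cite[\S3.4]{sh}}]\label{deform}
Let $C$ be a Petri curve, let $r\geq r_d$ satisfy $\rho(g,r,d)>0$, and let
$D\in|M_L|$ with $L\in W^r_d$. Then $\enc(D)\leq m(r+1)$ if and only if there
is a flat family of divisors $D_t$ over a smooth connected curve such that
$D_0=D$, the bundle $u(D_t)$ is not constant, and $h(D_t)=r+1$ for $t\neq 0$.
\end{theorem}

\begin{proof}
The inequality says that $D\in Z_{r+1}$. Given a family, we have
$D_t\in Z_{r+1}$ for $t\neq 0$, so $D\in Z_{r+1}$ because this set is closed.

Conversely, let $D\in Z_{r+1}$. The complete series form an open subset of the
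irreducible positive-dimensional variety $G^r_d$, nonempty by \eqref{values}.
So there is $L'\neq L$ with $h^0(L')=r+1$. Pick $D'\in|M_{L'}|\subset Z_{r+1}$.
As $Z_{r+1}$ is irreducible, it contains an irreducible curve through $D$ and
$D'$. Normalize this curve, choose a point $0$ over $D$, and delete the
finitely many other points at which $h>r+1$.
\end{proof}

\section{Examples}\label{examples}

In both examples $C$ is a Petri curve.

\begin{example}[Genus 37]\label{g37}
Take $g=37$ and $d=36$, as in \cite[\S4]{sh}. Then
$\rho(g,e-1,d)=37-e^2$, $r_d=0$ and $R_d=5$. For $\Div^{n(36)}(C_2)$ we get
$\cE=\{2,4,6\}$, with components of dimensions $33,26,15$. For
$\Div^{n(36)}(C_3)$ we get $\cE=\{3,5,6\}$, with dimensions $28,21,20$. The
variety $\Div^{t(36)}(C_k)$ has six components for every $k\geq 2$.
\end{example}

\begin{example}[Finitely many nets]\label{g9}
Take $g=9$ and $d=8$. Then $R_d=2$, $\rho(9,2,8)=0$ and $c(9,2,8)=42$. The
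variety $\Div^{t(8)}(C_k)$ has $44$ components, and $\Div^{n(8)}(C_3)$ consists
of $42$ points. But $\Div^{n(8)}(C_2)=Z_2$ is irreducible of dimension $5$,
because $3$ is not admissible for $\wedge^2$.
\end{example}

\begin{remark}[Comparison with the statements in \cite{sh}]\label{corrections}
Our statements depart from the printed ones in the following places.
\begin{enumerate}
\item The closed formulas for the number of components are corrected. For
$\lambda=n(36)$ in Example \ref{g37}, the printed formulas give $4$ and $2$
components for $k=2$ and $k=3$. The direct analysis in \cite[\S4]{sh} finds
three in both cases, as we do. Likewise, for $k\geq 3$ and $d\geq 2g-1$ the
printed count $R_d-r_d$ is zero, although $\Div^{t(d)}(C_k)$ is then a
projective bundle over $\Pic^d(C)$.
\item No parity condition arises for $t(d)$ when $k=2$, because symmetric
matrices can have odd rank.
\item If $m(r_d+1)=r_d>0$, then $Z_{r_d}$ is the component dominating
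$\Pic^d(C)$. The index $r_d$ is missing from the explicit lists in
\cite[\S3.5]{sh}, and the closure in Remark \ref{closure} is empty for it.
\item When $\rho(g,R_d,d)=0$, the term $c(g,R_d,d)-1$ is added only if $R_d+1$
is admissible; see Example \ref{g9}.
\item In Theorem \ref{deform} the family of line bundles must be allowed to
depend on $D$. It does so in the proof in \cite{sh}, although the statement
there fixes it in advance. For instance, let $g=4$, $k=2$ and $L=K_C$. Along a
fixed curve through $K_C$ in $\Pic^6(C)$, the planes $|N_{L_t}|$ have a limit
of dimension two, whereas the divisors in $|N_L|$ with $\enc\leq 2$ form a
fourfold.
\end{enumerate}
\end{remark}

\end{document}
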